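\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{\Alph{alemma}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\tmix}{\tau_{\rm mix}}
\newcommand{\Vh}{\widehat V}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A short proof that the fifteen puzzle mixes\\ in order $n^4\log n$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Morris and Raymer that the fifteen
puzzle on the $n\times n$ torus has mixing time of order $n^4\log n$. The only
outside input is the classical formula for the eigenvalues of random
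transpositions.
\end{abstract}

\section{Introduction}

In the fifteen puzzle, numbered tiles fill all but one cell of a square board,
and one plays by sliding a neighboring tile into the vacant cell, called the
\emph{hole}. Diaconis \cite{D} asked how long random play takes to scramble
the board when its opposite sides are glued together.

Let the board be the torus $V=\mathbb Z_n^2$. At each step the hole stays put
with probability $\frac12$, and trades places with each of its four neighbors
with probability $\frac18$. Following Morris and Raymer, we call this chain the
\emph{Loyd process}. Its states are the configurations that can be reached from
the solved one. We prove the following.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that, for all $n\ge2$,
\[
c\,n^4\log n\le\tmix\le C\,n^4\log n .
\]
For each fixed $\epsilon\in(0,1)$ the same bounds hold for $\tmix(\epsilon)$
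once $n$ is large.
\end{theorem}

Morris and Raymer \cite{MR1} proved the lower bound, together with an upper
bound of order $n^4\log^2n$; the journal version \cite{MR2} removes the extra
logarithm. Chu and Hough \cite{CH} gave another proof of the upper bound.
Recently Hough \cite{H}, by a much longer argument, found the leading constant
and proved cutoff. We do not recover that refinement.

The upper bound in \cite{MR1} passes through three intermediate chains and
treats odd and even $n$ separately. We start instead from an idea of Chu and
Hough, who build on \cite{HSZ}: conjugating a circuit of the hole produces any
$3$-cycle in $O(n)$ moves. In our version only one tile has to be transported.
We then make a single comparison, in the manner of Diaconis and Saloff-Coste
\cite{DSC1}, with \emph{two} steps of random transpositions. This covers both
parities of $n$ and requires no mixing estimate for random $3$-cycles.

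The larger saving is in the lower bound. As in \cite{MR1}, we use Wilson's
method \cite{W1} and a statistic $W$ that sums a slowly varying function of
position over the tiles. A move changes $W$ by $O(1/n)$, but $W$ is not an
eigenfunction. In \cite{MR1} this obstacle is met with a random clock for each
tile, heat kernel bounds and a coupling. Here we show, by Parseval's identity,
that there is an exact eigenfunction $\Phi$ with
\[
|\Phi-W|=O(\sqrt{\log n})\qquad\text{in every configuration.}
\]
Hence $\Phi$ changes by only $O(\sqrt{\log n})$ in $n$ consecutive steps, and
Wilson's variance bound, applied to the $n$-step chain, finishes the proof. We
need neither the asymptotics of the eigenvalue nor pointwise estimates for a
Green function.

Several ingredients of this argument have appeared before. The function $\Phi$
is built from the slow mode of one tile and the hole. Hough's lower bound
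\cite[Section 9]{H} is also built from this mode, and a version of the form
\eqref{form} below appears in \cite[Section 4]{H}. Complex eigenfunctions of an
enlarged one-card chain go back to Wilson \cite{W2}, and Jonasson \cite{J}
applied a variant of Wilson's bound to an $n$-step chain. We claim no priority
for these devices. The contribution is the short route from them to
Theorem~\ref{main}.

\section{Mixing time and eigenvalues}

Let $P$ be the transition matrix of an irreducible symmetric random walk on a
finite group $\Omega$, with holding probability at least $\frac12$, and let $U$
be the uniform distribution on $\Omega$. The total variation distance
\[
d(t)=\tfrac12\sum_{y\in\Omega}|P^t(x,y)-U(y)|
\]
does not depend on $x$ and is nonincreasing in $t$. Put
$\tmix(\epsilon)=\min\{t:d(t)\le\epsilon\}$ and $\tmix=\tmix(e^{-1})$.

The eigenvalues $\lambda$ of $P$ lie in $[0,1]$, and the eigenvalue $1$ is
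simple. By Cauchy--Schwarz,
\begin{equation}\label{trace}
4d(t)^2\le|\Omega|P^{2t}(x,x)-1=\operatorname{tr}P^{2t}-1
\le\sum_{\lambda<1}e^{-2t(1-\lambda)} .
\end{equation}
Sums over eigenvalues are always taken with multiplicity.

For each $n\ge2$ the Loyd process has $1\le\tmix<\infty$, so finitely many
values of $n$ can be absorbed into $c$ and $C$. We therefore assume $n\ge4$.
Theorem~\ref{main} follows from Theorems~\ref{upper} and~\ref{lower} below.
All implied constants are universal.

\section{The puzzle as a random walk on a group}

We use the coordinates of \cite{MR1}. Let $\Vh=V\setminus\{0\}$ and
$m=|\Vh|=n^2-1$, and let $D=\{\pm e_1,\pm e_2\}$ be the set of unit vectors. In
the solved configuration the hole is at $0$, and we name each tile by the cell
$s\in\Vh$ that it occupies there. If the hole is at $h$ and tile $s$ is at
$x(s)$, put $\sigma(s)=x(s)-h$. This identifies configurations with elements
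$(h,\sigma)$ of the direct product
\[
G=V\times\Sym(\Vh),
\]
where permutations are composed from right to left. Moving the hole in the
direction $v\in D$ is left multiplication by the \emph{move}
$g_v=(v,\sigma_v)$, where
\[
\sigma_v(z)=\begin{cases}z-v&\text{if }z\ne v,\\ -v&\text{if }z=v.\end{cases}
\]
We have $g_{-v}=g_v^{-1}$. The permutation $\sigma_v$ has $n$ cycles, one for
each row or for each column, so its sign is $(-1)^{m-n}=-1$.

The state space $\Omega$ of the Loyd process is the subgroup generated by the
moves. It is convenient to let the transition operator act on complex
functions on all of $G$:
\[
P=\tfrac12I+\tfrac18\sum_{v\in D}T_{g_v},\qquad\text{where }T_gf(y)=f(gy).
\]
The functions supported on $\Omega$ form an invariant subspace. Passing from
$\Omega$ to $G$ thus only adds nonnegative terms to the last sum in
\eqref{trace}. We write $\Sigma(t)$ for this enlarged sum, so that
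$4d(t)^2\le\Sigma(t)$.

The characters of $V$ are $\psi_k(z)=\exp(2\pi i\,k\cdot z/n)$, where $k$
ranges over the integer points of $(-n/2,n/2]^2$.

\subsection{The comparison inequality}

We need only the simplest case of the method of \cite{DSC1}.

\begin{lemma}\label{compare}
Suppose that $Pf=\lambda f$ and $\|f\|_2=1$. If $g$ is a product of at most
$\ell$ moves, then $\|f-T_gf\|_2^2\le16\ell^2(1-\lambda)$.
\end{lemma}

\begin{proof}
Expanding the squares gives $\sum_{v\in D}\|f-T_{g_v}f\|_2^2=16(1-\lambda)$,
which settles the case $\ell=1$. The operators $T_g$ are unitary, so
$\|f-T_{gg'}f\|_2\le\|f-T_gf\|_2+\|f-T_{g'}f\|_2$, and the general case follows.
\end{proof}

\section{Mixing time upper bound}

\begin{theorem}\label{upper}
There is a universal constant $C$ such that $\Sigma(t)\to0$, and hence
$d(t)\to0$, as $n\to\infty$ with $t\ge Cn^4\log n$.
\end{theorem}

The proof rests on two lemmas. The first is proved in Section~\ref{wordsec}
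and the second in the Appendix.

\begin{lemma}\label{words}
If $\tau$ and $\tau'$ are transpositions of $\Vh$, then $(0,\tau\tau')$ is a
product of at most $\ell=200n$ moves.
\end{lemma}

\begin{lemma}\label{rt}
Consider the walk on the symmetric group $S_m$ that multiplies by a uniform
transposition at every step. For $b\ge4m\log m$, its eigenvalues $r$ satisfy
\[
\sum_{|r|<1}e^{-b(1-|r|)}\le4m^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $R$ be the average of $T_{(0,\tau)}$ over all transpositions $\tau$ of
$\Vh$. It consists of $n^2$ copies of the walk in Lemma~\ref{rt}, one for each
position of the hole. The elements $(0,\tau)$ form a conjugacy class of $G$, so
$R$ commutes with $P$. Both operators are self-adjoint, so they have a common
orthonormal eigenbasis. Let $\lambda$ and $r$ be the eigenvalues of $P$ and $R$
on a basis vector $f$.

\smallskip\noindent\textbf{Case 1: $|r|<1$.}
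Apply Lemma~\ref{compare} to $g=(0,\tau\tau')$ and average over $\tau$ and
$\tau'$. The average of $T_g$ is $R^2$, so we get
$2(1-r^2)\le16\ell^2(1-\lambda)$. In particular,
\[
2t(1-\lambda)\ge\frac{t}{4\ell^2}\,(1-|r|).
\]
If $t\ge16\ell^2m\log m$, then by Lemma~\ref{rt} these eigenvalues contribute
at most $4n^2m^{-2}$ to $\Sigma(t)$.

\smallskip\noindent\textbf{Case 2: $r=\pm1$.}
Since transpositions generate $\Sym(\Vh)$, these two eigenspaces of $R$ are
spanned by the $2n^2$ functions $\psi_k(h)$ and $\psi_k(h)\sgn(\sigma)$. As
every $\sigma_v$ is odd, these are eigenfunctions of $P$, with eigenvalues
\[
\tfrac12\pm\tfrac14\Bigl(\cos\frac{2\pi k_1}{n}+\cos\frac{2\pi k_2}{n}\Bigr).
\]
Each number $\pm\cos(2\pi k_j/n)$ is the cosine of a multiple of $\pi/n$. So
either $\lambda=1$ or $1-\lambda\ge\frac14(1-\cos\frac\pi n)\ge\frac1{2n^2}$.

\smallskip
Together the two cases give $\Sigma(t)\le4n^2m^{-2}+2n^2e^{-t/n^2}\to0$ for
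$t\ge16\ell^2m\log m$. This threshold is of order $n^4\log n$.
\end{proof}

\begin{remark}
The log Sobolev bound of \cite{MR1} follows too, although we do not use it.
For a reversible chain the log Sobolev constant satisfies
$\alpha\ge1/(2\tau_2)$, where $\tau_2$ is the first time at which the density
of the continuous-time chain is within $e^{-1}$ of $1$ in $L^2$, from every
starting state \cite{DSC2}. Here the square of that $L^2$ distance is at most
$\Sigma(t)$, so $\alpha\ge c/(n^4\log n)$.
\end{remark}

\section{Representing two transpositions by Loyd moves}\label{wordsec}

A \emph{block} is a square of four cells, $B_y=y+\{0,1\}^2$ with $y\in V$. We
use two observations.

\begin{enumerate}
\item[(a)] One circuit of the hole around a block permutes the three tiles in
it cyclically. So if a block contains the hole and a given tile, then at most
six moves inside the block put the two on any prescribed pair of distinct
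cells of the block. Indeed, at most two moves place the hole, and at most one
circuit, in the appropriate direction, then places the tile.

\item[(b)] If $I$ and $J$ are proper subsets of $\mathbb Z_n$, then any two
points of $V\setminus(I\times J)$ are joined within this set by a path of
length at most $2n$. Indeed, the set is a union of complete rows and complete
columns, with at least one of each.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{words}]
Let $p=(0,1)$ and $q=(1,1)$, so that $B_0=\{0,e_1,p,q\}$. Call a block
\emph{free} if it contains neither $p$ nor $q$. Thus $B_y$ is free exactly when
$y\notin\{-1,0,1\}\times\{0,1\}$. Fix $z\in\Vh\setminus\{p,q\}$. Starting from
the solved configuration, we bring tile $z$ to $e_1$ without touching tiles $p$
and $q$.

\begin{enumerate}
\item Move the hole along a shortest path from $0$ to $z$ in
$V\setminus\{p,q\}$, stopping one step before $z$. By (b) this takes at most
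$2n$ moves. The hole and tile $z$ now form a domino, which lies in two blocks.
One of these is free, because the adjacent cells $p$ and $q$ cannot lie on
opposite sides of the domino when $n\ge4$.

\item By (b), this block is joined to the free block $B_{-e_2}$ by at most $2n$
unit translations through free blocks. Consecutive blocks share two cells. Use
(a) to put the hole and tile $z$ on the shared cells, and so pass them from
each block to the next.

\item Use (a) in $B_{-e_2}$ to put the hole at $0$ and tile $z$ at $e_1$.
\end{enumerate}

The result is an element $w=(0,\sigma)$ with $\sigma(p)=p$, $\sigma(q)=q$ and
$\sigma(z)=e_1$, written as a product of at most $14n+6$ moves. Let $\kappa$ be
a circuit of the hole around $B_0$. Then $w^{-1}\kappa^{\pm1}w$ are the two
$3$-cycles on $\{p,q,z\}$, and each takes at most $28n+16\le32n$ moves.

Now write $\tau_z=(p\;z)$ for $z\ne p$. Every transposition has the form
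$\tau_z$ or $\tau_y\tau_z\tau_y$. Hence $\tau\tau'$ is a product of at most
three factors of the form
\[
\tau_y\tau_z=(\tau_y\tau_q)(\tau_q\tau_z).
\]
Each bracket is the identity or one of the $3$-cycles just constructed. So
$6\cdot32n\le200n$ moves suffice.
\end{proof}

\section{Lower bound}

Let $X_t$ be the Loyd process started from the solved configuration. Write
$\psi=\psi_{e_1}$, and define
\[
W=\sum_{s\in\Vh}\psi\bigl(x(s)-s\bigr),\qquad
T=n\Bigl\lceil\tfrac1{10}\,n^3\log n\Bigr\rceil .
\]
The function $W$ is a complex version of the statistic in \cite{MR1}. It starts
at $W(X_0)=m$. A step shifts at most one tile, by one cell, so
\begin{equation}\label{lip}
|W(X_{t+1})-W(X_t)|\le2\pi/n .
\end{equation}
The next two lemmas show that $W$ still separates $X_T$ from a uniform
configuration.

\begin{alemma}\label{lemA}
$\mathbb P\bigl(|W(X_T)|>n^{3/2}\bigr)\to1$ as $n\to\infty$.
\end{alemma}

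\begin{alemma}\label{lemB}
$U\bigl(|W|>n^{3/2}\bigr)\le2/n$.
\end{alemma}

\begin{theorem}\label{lower}
For every $\epsilon\in(0,1)$ and all sufficiently large $n$, we have
$\tmix(\epsilon)>\frac1{10}\,n^4\log n$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lemA} and~\ref{lemB} give $d(T)\to1$, and $d$ is nonincreasing.
\end{proof}

We dispose of Lemma~\ref{lemB} first.

\begin{proof}[Proof of Lemma~\ref{lemB}]
Under $U$ the position $h$ of the hole is uniform, because the projection
$\Omega\to V$ is a surjective homomorphism. By Lemma~\ref{words}, $\Omega$
contains $(0,\sigma)$ for every even $\sigma$. So given $h$, the permutation
$\sigma$ is uniform on a union of cosets of the alternating group. That group
is doubly transitive, and therefore $(x(s),x(s'))$ is a uniform pair of
distinct cells whenever $s\ne s'$. Since $\psi$ sums to zero over $V$,
\[
\E_U\bigl[\psi(x(s))\,\overline{\psi(x(s'))}\bigr]=-1/m .
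\]
Thus $\E_U|W|^2\le m+m(m-1)/m\le2n^2$, and Markov's inequality gives the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lemA}}

We replace $W$ by a nearby eigenfunction, whose construction is postponed to
Section~\ref{eigsec}.

\begin{proposition}\label{eig}
For all large $n$ there are a function $\Phi:G\to\mathbb C$ and a real number
$\lambda$ such that
\[
P\Phi=\lambda\Phi,\qquad 0\le1-\lambda\le\frac{\pi^2}{2n^2m},\qquad
\max_G|\Phi-W|=O(\sqrt{\log n}).
\]
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lemA}]
Let $Y_j=\Phi(X_{jn})$. By \eqref{lip}, $W$ changes by at most $2\pi$ in $n$
steps. Proposition~\ref{eig} therefore gives
\[
|Y_{j+1}-Y_j|=O(\sqrt{\log n}),\qquad \E(Y_{j+1}\mid X_{jn})=\lambda^nY_j .
\]
Write $\var Y=\E|Y-\E Y|^2$. Conditioning on $X_{jn}$, which determines $Y_j$,
we get
\[
\var Y_{j+1}=\lambda^{2n}\var Y_j+\E\var(Y_{j+1}-Y_j\mid X_{jn})
\le\var Y_j+O(\log n).
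\]
Summing over $0\le j<T/n$ shows that $\var\Phi(X_T)=O(n^3\log^2n)$. On the
other hand, for large $n$,
\[
|\E\Phi(X_T)|=\lambda^T|\Phi(X_0)|\ge n^{2-\pi^2/20-o(1)}\ge n^{1.505},
\]
because $\pi^2/20<0.494$. By Chebyshev's inequality,
$|\Phi(X_T)|\ge\frac12n^{1.505}$ with probability tending to $1$. Since
$|\Phi-W|=O(\sqrt{\log n})$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{eig}}\label{eigsec}

We weight each term of $W$ according to the position of its tile relative to
the hole. For $u:\Vh\to\mathbb C$ put
\[
\Phi_u=\sum_{s\in\Vh}\psi\bigl(x(s)-s\bigr)\,u(\sigma(s)).
\]
Each relative position is occupied by exactly one tile, so in every
configuration
\begin{equation}\label{close}
|\Phi_u-W|\le\sum_{z\in\Vh}|u(z)-1| .
\end{equation}

\medskip\noindent\textbf{Step 1: the eigenfunction.}
The move $g_v$ changes each relative position $z$ to $\sigma_v(z)$. It shifts
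the tile with relative position $v$ by $-v$, and leaves the other tiles in
their cells. Hence $T_{g_v}\Phi_u=\Phi_{A_vu}$, where
\[
A_vu(z)=\begin{cases}u(z-v)&\text{if }z\ne v,\\
\psi(-v)\,u(-v)&\text{if }z=v.\end{cases}
\]
It follows that $(I-P)\Phi_u=\frac18\Phi_{Lu}$, with $L=\sum_{v\in D}(I-A_v)$.
Each $A_v$ is unitary for counting measure on $\Vh$, with inverse $A_{-v}$. So
$L$ is self-adjoint, and
\begin{equation}\label{form}
\langle Lu,u\rangle=\tfrac12\sum_{v\in D}\|u-A_vu\|_2^2
=\sum_{\{z,z'\}}|u(z)-u(z')|^2+\sum_{v\in\{e_1,e_2\}}|u(v)-\psi(-v)u(-v)|^2,
\end{equation}
where $\{z,z'\}$ runs over the edges of the torus that avoid $0$. For $u\equiv1$
this equals $|1-\psi(-e_1)|^2\le4\pi^2/n^2$. The smallest eigenvalue $\gamma$
of $L$ therefore satisfies
\begin{equation}\label{gamma}
0\le\gamma\le\frac{4\pi^2}{n^2m}.
\end{equation}
From now on let $Lu=\gamma u$, with $\max|u|=1$. Then $P\Phi_u=\lambda\Phi_u$,
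where $\lambda=1-\gamma/8$ lies in the required range. It remains to show that
$u$ is nearly constant.

\medskip\noindent\textbf{Step 2: an equation on the whole torus.}
By \eqref{gamma} we have $\langle Lu,u\rangle\le\gamma m\le4\pi^2/n^2$. So by
\eqref{form}, $u$ changes by at most $2\pi/n$ across each edge that avoids $0$.
Extend $u$ to $V$ by setting $u(0)=u(e_1)$. Any two neighbors of $0$ are joined
by a path of at most four edges in $\Vh$, so $u$ changes by $O(1/n)$ across
every edge of the torus. Define
\[
\rho(z)=\sum_{v\in D}\bigl(u(z)-u(z-v)\bigr)-\gamma u(z),\qquad z\in V .
\]
Then $\rho=O(1/n)$ everywhere. Moreover, $\rho$ vanishes outside the five
points of $D\cup\{0\}$, since there it equals $Lu-\gamma u$.

\medskip\noindent\textbf{Step 3: Parseval's identity.}
Write $\widehat f(k)=\sum_{z\in V}f(z)\overline{\psi_k(z)}$, and let $|k|$ be
the Euclidean norm. The definition of $\rho$ becomes
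\[
\widehat\rho(k)=(\mu_k-\gamma)\,\widehat u(k),\qquad
\mu_k=4\sin^2\frac{\pi k_1}{n}+4\sin^2\frac{\pi k_2}{n}\ge\frac{16|k|^2}{n^2}.
\]
Taking $k=0$ gives $|\widehat\rho(0)|\le\gamma n^2=O(n^{-2})$. On the support
of $\rho$ we have $|\psi_k-1|\le2\pi|k|/n$. Hence for $k\ne0$,
\[
|\widehat\rho(k)|\le|\widehat\rho(0)|+\frac{2\pi|k|}{n}\sum_{z}|\rho(z)|
=O\bigl(|k|/n^2\bigr).
\]
Since $\gamma\le3/n^2$, we also have $\mu_k-\gamma\ge13|k|^2/n^2$, and so
$\widehat u(k)=O(1/|k|)$. If $a$ is the average of $u$ over $V$, then
\[
\sum_{z\in V}|u(z)-a|^2=\frac1{n^2}\sum_{k\ne0}|\widehat u(k)|^2
=O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
As $|u|=1$ at some point, this forces $|a|\ge\frac12$ for large $n$.
Cauchy--Schwarz now gives
\[
\sum_{z\in\Vh}|u(z)/a-1|\le2n\Bigl(\sum_{z\in V}|u(z)-a|^2\Bigr)^{1/2}
=O(\sqrt{\log n}).
\]
By \eqref{close}, the eigenfunction $\Phi=\Phi_{u/a}$ has all the stated
properties. \qed

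\section{Appendix: Eigenvalues of random transpositions}

We quote the following classical facts; see \cite{DS} or \cite[Chapter 3D]{D}.
For a partition $\nu=(\nu_1\ge\nu_2\ge\cdots)$, let $d_\nu$ be the number of
standard Young tableaux of shape $\nu$. The sum of $d_\nu^2$ over the partitions
of $j$ is $j!$. The spectrum of the walk in Lemma~\ref{rt} consists of
$d_\nu^2$ copies of
\[
r_\nu=\binom m2^{-1}\sum_{i\ge1}\sum_{l=1}^{\nu_i}(l-i)
\]
for each partition $\nu$ of $m$. We need only the crudest part of the estimates
in \cite{DS}, and we include it.

\begin{proof}[Proof of Lemma~\ref{rt}]
Suppose that $\nu_1=m-j$. In each row $i$ the average of $l-i$ is at most
$(\nu_1-1)/2$, so
\[
r_\nu\le\frac{\nu_1-1}{m-1}\le1-\frac jm .
\]
A standard tableau of shape $\nu$ is determined by the set of $j$ entries below
its first row and their relative order. Hence
$d_\nu\le\binom mj d_{(\nu_2,\nu_3,\dots)}$, and
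\[
\sum_{\nu:\,\nu_1=m-j}d_\nu^2\le\binom mj^2j!\le m^{2j}.
\]
The case $j=0$ gives the eigenvalue $1$. Multiplying eigenfunctions by $\sgn$
shows that the spectrum is symmetric about $0$. So for $b\ge4m\log m$,
\[
\sum_{|r|<1}e^{-b(1-|r|)}\le2\sum_{r<1}e^{-b(1-r)}
\le2\sum_{j\ge1}m^{2j}e^{-bj/m}\le2\sum_{j\ge1}m^{-2j}\le4m^{-2}.\qedhere
\]
\end{proof}

\end{document}
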